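\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Failure of the one-sided bound for the CCF model]{Failure of the Silvestre--Vicol one-sided bound for the C\'ordoba--C\'ordoba--Fontelos model: degenerate data and stable counterexamples}
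\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the C\'ordoba--C\'ordoba--Fontelos model $\theta_t+(H\theta)\theta_x=0$, Silvestre and Vicol conjectured that vanishing viscosity solutions satisfy $\Lambda\theta\ge -A(t,\theta_0)$, an analogue of Oleinik's entropy inequality. We disprove this conjecture. Our first counterexamples are smooth, compactly supported, even and radially decreasing data with a degenerate critical point away from the origin. Every vanishing viscosity solution with such data violates the bound. We then exhibit a $C^2$-open set of smooth data for which the bound cannot hold uniformly in the viscosity, and for which no compactly supported weak solution of bounded variation satisfies it beyond an explicit time. The proof follows the complex quantity $\Lambda\theta-\ii\theta_x$ along characteristics, a method used by Huang, Tong and Wang to study concentration from degenerate data in the Constantin--Lax--Majda model. We show that a Riccati inequality for this quantity remains valid after the first singularity. It forces the gradient to concentrate near a critical point, while the same inequality and the conjectured bound together forbid concentration.
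\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the 1D C\'ordoba--C\'ordoba--Fontelos (CCF) equation
\begin{equation}\label{eqt:CCF}
\theta_t+u\theta_x=0,\qquad u=H\theta,\qquad H\theta(x)=\frac1\pi\,\mathrm{P.V.}\int_\R\frac{\theta(y)}{y-x}\dd y,
\end{equation}
for $x\in\R$. With this sign convention, $u_x=-\Lambda\theta$, where $\Lambda=(-\partial_{xx})^{1/2}$. The equation is a model for vortex sheets and for the surface quasi-geostrophic equation. Its derivative is the generalized Constantin--Lax--Majda (gCLM) equation with advection parameter $a=-1$.

Smooth solutions of \eqref{eqt:CCF} break down in finite time \cite{CCF05}, which raises the question of how to continue them. For the Burgers equation, the vanishing viscosity solution is singled out by Oleinik's one-sided bound on the derivative of the velocity. Semiconcavity plays the same role for Hamilton--Jacobi equations. Silvestre and Vicol \cite{SV16} conjectured that vanishing viscosity solutions of \eqref{eqt:CCF} obey the corresponding estimate
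\begin{equation}\label{eqt:conjecture}
\Lambda\theta(x,t)\ge -A(t,\theta_0),\qquad t>0,
\end{equation}
for some positive function $A$ that decays in time. They observed numerically that cusps always point upward, and they suggested that \eqref{eqt:conjecture} is connected with the uniqueness of weak solutions. They also proved that it implies $C^{1/2}$ regularity away from the origin for even, non-negative, radially decreasing solutions. To our knowledge, the conjecture has remained open. \textit{The purpose of this paper is to show that it is false, both in this symmetric class and on an open set of initial data.}

The starting point is the work of Huang, Tong and Wang \cite{HTW26} on the gCLM model with degenerate data, meaning that the vorticity has a multiple zero. For $a=0$ they followed a complex Riccati equation along characteristics and proved that the self-similar profile concentrates into Dirac masses. For $a<0$ their computations show a singular outer profile and, on a smaller scale, an inner profile given by an even traveling wave. The Hilbert transform of an even function is odd. At $a=-1$, such an inner profile would therefore make $\Lambda\theta$ large and negative on one side of the peak, in conflict with \eqref{eqt:conjecture}.

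We do not prove that this two-scale picture is correct. Instead, we use the mechanism behind it: a particle on which $\theta_x$ is initially small and $\Lambda\theta$ is positive later carries a gradient of size at least $c/|\theta_0'|$. The main difficulty is that the first singularity may well be compatible with \eqref{eqt:conjecture}, so the argument has to be carried out for weak solutions.

Our results can be summarized as follows.
\begin{enumerate}
\item Counterexamples:
\begin{itemize}
\item For a class of even, radially decreasing data in $C_c^\infty(\R)$ with a degenerate critical point, every vanishing viscosity solution violates \eqref{eqt:conjecture}. (Theorem \ref{thm:even})
\item For a $C^2$-open set of data, no weak solution in a natural class satisfies the bound beyond an explicit time, and the bound fails to be uniform in the viscosity. (Theorem \ref{thm:open})
\end{itemize}
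\item Properties of weak solutions with $\Lambda\theta\ge-A$:
\begin{itemize}
\item They satisfy a Riccati-type estimate along almost every characteristic. (Proposition \ref{prop:riccati})
\item In monotone regions where $\theta_0'$ is not too flat, they belong to $W^{1,p}$ for every finite $p$. (Proposition \ref{prop:regularity})
\end{itemize}
\end{enumerate}
Silvestre and Vicol also proposed a separate conjecture on H\"older regularity, which we do not address.

Section \ref{sec:results} fixes the notions of solution, reviews earlier work and states the main theorems. Section \ref{sec:lagrangian} describes the characteristics, and Section \ref{sec:riccati} proves the Riccati estimate. In Section \ref{sec:regularity} we derive the regularity result and the resulting obstruction. Sections \ref{sec:even} and \ref{sec:open} apply it to the two classes of data. Two lemmas on the Hilbert transform are proved in the appendices.

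\section{One-sided bounds and counterexamples for the CCF model}\label{sec:results}

We write
\[
\om=-\theta_x,\qquad \mu=\Lambda\theta=H\om=-u_x,
\]
so that \eqref{eqt:CCF} becomes $\om_t+(u\om)_x=0$. In the upper half-plane we set
\[
F(z)=\frac1\pi\int_\R\frac{\theta(y)}{y-z}\dd y,\qquad G=-F'.
\]
The boundary values of $F$ and $G$ are $u+\ii\theta$ and $\mu+\ii\om$. We denote by $P_s$ the Poisson integral at height $s$, and by $M$ the centered Hardy--Littlewood maximal operator. Initial data always belong to $C_c^\infty(\R)$, and $\om_0=-\theta_0'$.

\subsection{Vanishing viscosity and $A$-solutions}
For $0<\eps\le1$, let $\theta^\eps$ solve
\begin{equation}\label{eqt:viscous}
\theta^\eps_t+u^\eps\theta^\eps_x=\eps\theta^\eps_{xx},\qquad u^\eps=H\theta^\eps,\qquad \theta^\eps(\cdot,0)=\theta_0 .
\end{equation}
This problem has a unique global smooth solution \cite{Don08}. The norms $\|\theta^\eps\|_{L^\infty}$ and $\|\theta^\eps_x\|_{L^1}$ do not increase in time \cite[Section 2]{SV16}. For fixed $\eps$ the drift is bounded on finite time intervals, so $\theta^\eps$ and its derivatives decay exponentially in $x$. A \emph{vanishing viscosity solution} on $[0,T]$ is a limit of $\theta^{\eps_n}$ in $C([0,T];L^1(\R))$ with $\eps_n\to0$.

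The conjecture can be read as a bound on such limits, or as a bound on $\theta^\eps$ that is independent of $\eps$. We will refute both readings. The standard energy estimate $\frac{\mathrm d}{\mathrm dt}\|\theta^\eps\|_{H^3}\le C\|\theta^\eps\|_{H^3}^2$ bounds $|\Lambda\theta^\eps|$ on a short time interval, uniformly in $\eps$. Hence, if \eqref{eqt:conjecture} holds with $A(\cdot,\theta_0)$ locally bounded on $(0,\infty)$, then on each interval $[0,T]$ it holds with a constant $A$. This motivates the following definition.

\begin{definition}\label{def:A}
Let $A,T>0$. A function $\theta\in C([0,T];L^1(\R))$ with $\theta(\cdot,0)=\theta_0$ is an \emph{$A$-solution} on $[0,T]$ if
\begin{enumerate}
\item[(i)] the functions $\theta(\cdot,t)$ have uniformly bounded supports and uniformly bounded total variation;
\item[(ii)] $\Lambda\theta(\cdot,t)\ge-A$ in distributions for every $t\in[0,T]$;
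\item[(iii)] $\theta_t+u\theta_x=0$ in distributions on $\R\times(0,T)$.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:basic} below, (i) and (ii) imply that $u$ is bounded and $\theta_x$ is integrable. The product in (iii) is therefore well defined.

\subsection{A brief review of related results}
\begin{itemize}
\item Finite-time blowup for \eqref{eqt:CCF} was proved in \cite{CCF05,CCF06} by weighted inequalities for the Hilbert transform. It persists under fractional dissipation of order below $1/2$ \cite{LR08,Kis10}.
\item Silvestre and Vicol \cite{SV16} showed that smooth solutions satisfy
\begin{equation}\label{eqt:SV}
\mu_t+u\mu_x=\tfrac12(\mu^2-\om^2)+E,\qquad E\ge0,
\end{equation}
where $E$ is a multiple of the squared $\dot H^{1/2}$ norm of a difference quotient of $u$. They pointed out that the term $-\om^2/2$ is the obstacle to proving \eqref{eqt:conjecture} by the maximum principle.
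\item Weak supersolutions were constructed by vanishing viscosity in \cite{BGL18}, and an explicit weak solution with square-root cusps appears in \cite{CC09}.
\item Smooth self-similar gCLM profiles, including the case $a=-1$, were constructed in \cite{HQWW24}. Two-scale blowup from degenerate data was proved for $a=0$ in \cite{HQW25} and computed for $a<0$ in \cite{HTW26}. The latter paper also constructs the traveling waves and gives explicit singular profiles.
\end{itemize}

\subsection{Counterexamples}
We consider two kinds of initial data.

\begin{assumption}[Even degenerate case]\label{ass:even}
The datum $\theta_0\in C_c^\infty(\R)$ satisfies
\begin{itemize}
\item Symmetry: $\theta_0$ is even, $0\le\theta_0\le1$, and $\theta_0=0$ outside $(-2,2)$;
\item Monotonicity: $\theta_0'<0$ on $(0,2)\setminus\{1\}$;
\item Degeneracy: $\theta_0'$ has a zero of finite order at $x=1$.
\end{itemize}
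\end{assumption}

\begin{assumption}[Two-valley case]\label{ass:open}
The datum $\theta_0\in C_c^\infty(\R)$ admits points $a_0<a_1<a_2<a_3$ with
\begin{itemize}
\item Shape: $\theta_0'<0$ on $[a_0,a_1)\cup(a_2,a_3)$, $\theta_0'>0$ on $(a_1,a_2)$, and $\theta_0''(a_j)\ne0$ for $j=1,2,3$;
\item Levels: $\theta_0>\theta_0(a_2)$ on $(-\infty,a_0]$, and $a_3$ is the only global minimum point;
\item Compression: $\Lambda\theta_0(a_1)>0$.
\end{itemize}
\end{assumption}

In the first case we write $\mathcal E_0=\int_0^\infty x\,\om_0\ln_+\om_0\dd x$.

\begin{theorem}\label{thm:even}
There is an absolute constant $K_0\ge3$ with the following property. Let $\theta_0$ satisfy Assumption \ref{ass:even} and
\begin{equation}\label{eqt:steep}
\Lambda\theta_0(1)\ge K_0(1+\mathcal E_0).
\end{equation}
Then every sequence $\eps_n\to0$ has a subsequence along which $\theta^{\eps_n}$ converges in $C([0,1];L^1(\R))$. If $\theta$ is any such limit and $2/\Lambda\theta_0(1)<T\le1$, then there is no constant $A$ such that $\Lambda\theta(\cdot,t)\ge-A$ for all $t\in[0,T]$.
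\end{theorem}

The proof is given in Section \ref{sec:even}. To see that such data exist, let $\bar\theta\le1/2$ satisfy Assumption \ref{ass:even}. Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. For small $\ell>0$, the function
\[
\theta_0(x)=\bar\theta(x)+\sqrt\ell\,\psi\big((|x|-1)/\ell\big)
\]
satisfies Assumption \ref{ass:even}. As $\ell\to0$, $\mathcal E_0$ stays bounded, while $\Lambda\theta_0(1)\ge\Lambda\bar\theta(1)+1/(2\pi\sqrt\ell)$. Thus \eqref{eqt:steep} holds for small $\ell$, and \eqref{eqt:conjecture} fails in both readings.

One might hope to rescue the conjecture by restricting it to generic data. The next theorem excludes this for the bound that is uniform in $\eps$.

\begin{theorem}\label{thm:open}
Let $\theta_0$ satisfy Assumption \ref{ass:open}, and let $T>2/\Lambda\theta_0(a_1)$. Then, for every $A>0$, there is no $A$-solution on $[0,T]$ with datum $\theta_0$. Moreover,
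\[
\lim_{\eps\to0}\ \inf_{\R\times[0,T]}\Lambda\theta^\eps=-\infty .
\]
\end{theorem}

The proof is given in Section \ref{sec:open}. Assumption \ref{ass:open} defines a subset of $C_c^\infty(\R)$ that is open in the $C^2$ norm. To see that it is nonempty, take any $\bar\theta$ with the first two properties. Let $\psi\ge0$ be a nonzero smooth bump supported in $(a_2,\infty)$, non-decreasing on $(a_2,a_3)$ and maximal at $a_3$. Since $\Lambda\psi(a_1)<0$, the function $\bar\theta-N\psi$ has all three properties for large $N$.

\subsection{The concentration mechanism}
This subsection is only motivation. If $E$ is dropped from \eqref{eqt:SV}, then $h=\mu+\ii\om$ solves $\dot h=h^2/2$ along characteristics. Up to normalization, this is the equation used in \cite[Section 3]{HTW26} for the Constantin--Lax--Majda model \cite{CLM85}. Its orbits are circles tangent to the real axis at the origin. A particle with $0<\om_0\ll\mu_0$ first reaches $\om\approx\mu_0^2/\om_0$, at time about $2/\mu_0$. It then passes through $\mu\approx-\mu_0^2/(2\om_0)$.

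The term $E$ could suppress the second half of this motion, but it can only strengthen the first half. We use the first half twice. Starting from $t=0$, it gives $\om\gtrsim1/\om_0$, so that $\om\notin L^3$ near a zero of $\om_0$. Starting from later times, it bounds $\mu$ by the geometric mean of the present and future values of $\om$. Under the one-sided bound, this leads to $\om\in L^p$ for all finite $p$, a contradiction.

\section{Lagrangian structure of $A$-solutions}\label{sec:lagrangian}

In Sections \ref{sec:lagrangian}--\ref{sec:regularity}, $\theta$ is an $A$-solution on $[0,T]$ and $L=\ee^{AT}$. Constants may depend on $\theta$, $A$ and $T$.

We use two classical facts \cite[Chapter II]{Gar07}. The first is the F. and M. Riesz theorem: a finite measure on $\R$ whose Fourier transform vanishes on $(-\infty,0)$ has a density $g\in L^1$. The second is the Hardy--Littlewood maximal theorem: such a density satisfies $\|\sup_{s>0}|P_sg|\|_{L^1}\le C\|g\|_{L^1}$.

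\begin{lemma}\label{lem:basic}
Suppose that $\theta\in C([0,T];L^1)$ satisfies {\rm(i)} and {\rm(ii)}. Then $\om(\cdot,t)$ and $\mu(\cdot,t)$ are bounded in $L^1(\R)$, and $M\mu(\cdot,t)$ is bounded in $L^1_{loc}(\R)$, uniformly in $t$. The velocity $u$ is bounded and continuous on $\R\times[0,T]$, and
\begin{equation}\label{eqt:OSL}
u(y,t)-u(x,t)\le A(y-x)\qquad\text{for }x<y.
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be supported in $[-R,R]$. Then $|\mu|\le C/x^2$ for $|x|\ge2R$. The distribution $\mu+A$ is a non-negative measure. If $\chi\ge0$ is a cutoff equal to $1$ on $[-2R,2R]$, then $\langle\mu+A,\chi\rangle=\int\theta\Lambda\chi+A\int\chi\le C$. Hence $\mu+\ii\om$ is a finite measure, with a bound independent of $t$.

This measure is minus the derivative of $u+\ii\theta$, so its Fourier transform vanishes on $(-\infty,0)$. It therefore has an integrable density, of which $G$ is the Poisson integral. In particular, $\theta(\cdot,t)$ and $u(\cdot,t)$ are absolutely continuous and uniformly bounded, and \eqref{eqt:OSL} holds. Since $\mu+A\ge0$, we have $M\mu\le C(\sup_s|P_s\mu|+A)$, which gives the bound on $M\mu$.

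Finally, $u\in C([0,T];L^2)$, and $Ax-u(x,t)$ is monotone and continuous in $x$. Monotone functions that converge in $L^2_{loc}$ to a continuous function converge locally uniformly. Thus $u$ is jointly continuous.
\end{proof}

We fix Borel representatives by setting $\mu+\ii\om=\lim_{s\to0}G(x+\ii s,t)$ where the limit exists, and $0$ elsewhere.

By \eqref{eqt:OSL}, the equation $\dot X=u(X,t)$ has unique forward solutions. Let $X(a,t)$ be the solution with $X(a,0)=a$. The map $X(\cdot,t)$ is continuous, non-decreasing and onto, and
\begin{equation}\label{eqt:contraction}
|X(a,t)-X(b,t)|\le L\,|X(a,s)-X(b,s)|\qquad\text{for }s\le t.
\end{equation}
Characteristics may merge. We call the preimage of a point under $X(\cdot,t)$ a \emph{fiber} at time $t$. Each fiber is a compact interval, possibly a single point, and fibers can only grow in time. The next lemma is a version of the theory of continuity equations with one-sided Lipschitz coefficients \cite{PR97,BJ98}.

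\begin{lemma}\label{lem:flow}
The following statements hold.
\begin{enumerate}
\item The measure $\om(\cdot,t)\dd x$ is the push-forward of $\om_0\dd a$ by $X(\cdot,t)$. If $[p,q]$ is the fiber over $x$, then
\begin{equation}\label{eqt:fiber}
\theta(x,t)=\theta_0(p)=\theta_0(q).
\end{equation}
\item The Jacobian $J=\partial_aX$ has a representative that is absolutely continuous in $t$ for a.e.\ $a$. With $m(a,t)=\mu(X(a,t),t)$,
\begin{equation}\label{eqt:J}
J_t=-mJ,\qquad J(a,0)=1,\qquad 0\le J(a,t)\le LJ(a,s)\quad\text{for }s\le t.
\end{equation}
\item For each $t$, we have $\om(X(a,t),t)=\om_0(a)/J(a,t)$ for a.e.\ $a$ with $J(a,t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $t$ and $\varphi\in C_c^\infty(\R)$. Let $\Phi(x,s)$ be the value of $\varphi$ at the time-$t$ position of the characteristic starting from $(x,s)$. Then $\Phi$ is Lipschitz and $\Phi_s+u\Phi_x=0$ a.e. Since $\om$ and $u\om$ are integrable functions, $\Phi$ is an admissible test function for $\om_t+(u\om)_x=0$. This gives the push-forward formula. Applying it to $(x,\infty)$ and $[x,\infty)$ gives \eqref{eqt:fiber}.

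(2) For a monotone Lipschitz map we have the change of variables formula
\begin{equation}\label{eqt:area}
\int f(X(a,t))J(a,t)\dd a=\int f(x)\dd x .
\end{equation}
Thus $mJ$ is integrable in $(a,t)$, and for $b<b'$,
\[
X(b',t)-X(b,t)=b'-b-\int_b^{b'}\!\!\int_0^t mJ\dd s\dd a .
\]
We take $1-\int_0^tmJ\dd s$ as the representative of $J$. The inequality in \eqref{eqt:J}, with the constant $L$, follows from $m\ge-A$.

(3) By \eqref{eqt:area}, the preimage of a null set meets $\{J(\cdot,t)>0\}$ in a null set. So for a.e.\ such $a$, the function $\theta(\cdot,t)$ is differentiable at $X(a,t)$ with derivative $-\om$. The claim follows by differentiating \eqref{eqt:fiber}.
\end{proof}

\section{The Riccati inequality along characteristics}\label{sec:riccati}

An $A$-solution is not regular enough for \eqref{eqt:SV} to make sense, since $\mu^2$, $\om^2$ and $E$ need not be integrable. We approximate $\Lambda$ by a multiple of $\Lambda^{1-\delta}$, for which the nonlinear term still has a usable sign. The required inequality is a relative of the weighted inequalities in \cite{CCF05,CCF06} and needs no symmetry. It is proved in Appendix \ref{app:weighted}.

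\begin{lemma}\label{lem:weighted}
Let $\theta$ be a compactly supported function of $x$ with $\om,\mu\in L^1(\R)$, and let $0<\delta\le1/2$. If $M\om(x)$ and $M\mu(x)$ are finite, then
\begin{equation}\label{eqt:domination}
\int_\R\frac{|u(y)-u(x)|\,|\om(y)|}{|y-x|^{2-\delta}}\dd y\le C_\delta\big(M\mu(x)M\om(x)+\|u\|_{L^\infty}\|\om\|_{L^1}\big),
\end{equation}
and
\begin{equation}\label{eqt:weighted}
\mathcal Q_\delta(x):=-\frac1\pi\int_\R\frac{(u(y)-u(x))\,\om(y)}{|y-x|^{2-\delta}}\dd y\ \ge\ \mathcal B_\delta(x):=c_\delta\int_0^\infty s^{\delta-1}\Re\big(\bar G_s(x)^2\big)\dd s .
\end{equation}
Here $\bar G_s(x)=\frac1s\int_0^sG(x+\ii\sigma)\dd\sigma$ and $c_\delta=\frac{2-\delta}{2\pi}\sin\frac{\pi\delta}2$.
\end{lemma}

\begin{proposition}\label{prop:riccati}
Fix $S\in(0,T]$. For a.e.\ $a$ with $J(a,S)>0$, the inequality
\begin{equation}\label{eqt:key}
m(a,t)\le\frac{\sqrt L\,|\om_0(a)|}{\sqrt{J(a,t)J(a,S)}}+\frac2{S-t}
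\end{equation}
holds for a.e.\ $t\in(0,S)$, and also for $t=0$ with $m(a,0)=\Lambda\theta_0(a)$.
\end{proposition}

\begin{proof}
We divide the proof into three steps.

\smallskip
\noindent\textbf{Step 1: Control the maximal functions along a characteristic.}
Let $\nu$ be the push-forward of $|\om_0|\dd a$ by $X(\cdot,S)$. By Lemma \ref{lem:flow} and \eqref{eqt:contraction}, for $t\le S$,
\[
\int_{|y-X(a,t)|<r}|\om(y,t)|\dd y\le\nu\big(\{y:|y-X(a,S)|<Lr\}\big).
\]
Since $\nu$ is a finite measure, $M\nu$ is finite a.e. Hence, for a.e.\ $a$ with $J(a,S)>0$,
\begin{equation}\label{eqt:Mom}
\sup_{0\le t\le S}M\om(X(a,t),t)\le L\,M\nu(X(a,S))<\infty .
\end{equation}
By Lemma \ref{lem:basic} and \eqref{eqt:area}, $\int_0^SM\mu(X(a,t),t)J(a,t)\dd t$ is locally integrable in $a$. As $J(a,t)\ge J(a,S)/L$, we obtain for a.e.\ such $a$ that
\begin{equation}\label{eqt:Mmu}
\int_0^SM\mu(X(a,t),t)\dd t<\infty .
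\end{equation}

Call $t\in[0,S)$ \emph{good} for $a$ if the following hold at $x=X(a,t)$: $M\mu$ is finite, $G(x+\ii s,t)\to\mu+\ii\om$ as $s\to0$, the principal value integral $H\om$ converges to $\mu$, and $\om=\om_0(a)/J(a,t)$. By \eqref{eqt:area} and Fubini's theorem, for a.e.\ $a$ with $J(a,S)>0$, almost every time is good. The time $t=0$ is good because $\theta_0$ is smooth. We fix a label $a$ with all these properties, suppress it from the notation, and write $w=\om_0/J$.

\smallskip
\noindent\textbf{Step 2: Show that for good times $t_1<t_2$,}
\begin{equation}\label{eqt:riccati}
m(t_2)-m(t_1)\ge\frac12\int_{t_1}^{t_2}(m^2-w^2)\dd t .
\end{equation}
For $r\ge0$, define
\[
k_r(y)=\frac{y\,(y^2+r^2)^{\delta/2-1}}{\pi(1-\delta)},\qquad \Phi_{\delta,r}(t)=\int_\R k_r(y-X(t))\,\om(y,t)\dd y .
\]
For $r>0$, the continuity equation gives
\[
\Phi_{\delta,r}'(t)=\int_\R k_r'(y-X)\,(u(y)-u(X))\,\om(y)\dd y .
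\]
We have $|k_r|\le|k_0|$, $|k_r'|\le C|y|^{\delta-2}$ and $k_0'=-|y|^{\delta-2}/\pi$. By \eqref{eqt:domination}, \eqref{eqt:Mom} and \eqref{eqt:Mmu}, dominated convergence applies as $r\to0$. Together with \eqref{eqt:weighted}, this yields
\begin{equation}\label{eqt:Phi}
\Phi_{\delta,0}(t_2)-\Phi_{\delta,0}(t_1)=\int_{t_1}^{t_2}\mathcal Q_\delta(X(t),t)\dd t\ge\int_{t_1}^{t_2}\mathcal B_\delta(X(t),t)\dd t .
\end{equation}

Now let $\delta\to0$. By Fubini's theorem,
\[
(1-\delta)\Phi_{\delta,0}=\delta\int_0^\infty r^{\delta-1}\left(\frac1\pi\int_{|y|>r}\frac{\om(X+y)}y\dd y\right)\mathrm dr .
\]
The inner integral vanishes for large $r$, so $\Phi_{\delta,0}\to m$ at good times. Next, note that
\[
|\Im\bar G_s|\le M\om,\qquad |\bar G_s|\le2\|F\|_{L^\infty}/s,\qquad c_\delta/\delta\to1/2 .
\]
By \eqref{eqt:Mom}, $\mathcal B_\delta(X(t),t)$ is thus bounded below uniformly in $t$ and $\delta$. At good times it converges to $\frac12\Re(m+\ii w)^2$. Fatou's lemma applied to \eqref{eqt:Phi} proves \eqref{eqt:riccati}.

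\smallskip
\noindent\textbf{Step 3: Integrate the inequality.}
We use the variable $Y=\sqrt J$, which puts the inequality in Ermakov--Pinney form. This substitution was used for the gCLM family in \cite{BKP16}. The function $Y$ is positive and absolutely continuous on $[0,S]$, and $v:=mY/2$ equals $-\dot Y$ a.e.

By \eqref{eqt:riccati}, on the good times $m$ is the sum of $\frac12\int_0^t(m^2-w^2)$ and a non-decreasing function. The product rule then gives
\[
\mathrm d(mY)\ge\Big(\tfrac12(m^2-w^2)Y-\tfrac12m^2Y\Big)\dd t=-\frac{\om_0^2}{2Y^3}\dd t .
\]
Fix a good time $t$. For every good $t'>t$ we get
\[
v(t')\ge\bar v(t'):=v(t)-\int_t^{t'}\frac{\om_0^2}{4Y^3}\dd s,
\]
and consequently, a.e.\ on $[t,S]$,
\[
\frac{\mathrm d}{\mathrm dt'}\left(\bar v^2+\frac{\om_0^2}{4Y^2}\right)=\frac{\om_0^2}{2Y^3}(v-\bar v)\ge0 .
\]
Let $Y_*=\min_{[t,S]}Y$, and suppose that
\[
v(t)>\frac{|\om_0|}{2Y_*}+\frac{Y(t)}{S-t}.
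\]
Then $\bar v^2\ge v(t)^2-\om_0^2/(4Y_*^2)>Y(t)^2/(S-t)^2$ on $[t,S]$. Since $\bar v$ is continuous and starts positive, $\bar v>Y(t)/(S-t)$ on $[t,S]$. Hence $Y(S)=Y(t)-\int_t^Sv<0$, which is impossible. The reverse inequality therefore holds. Multiplying it by $2/Y(t)$ and using $Y_*^2\ge J(S)/L$ gives \eqref{eqt:key}.
\end{proof}

The case $t=0$ gives the concentration estimate.

\begin{corollary}\label{cor:compression}
If $0<S\le T$ and $\Lambda\theta_0(b)>2/S$, then
\[
J(a,S)\le C\,\om_0(a)^2\qquad\text{for a.e.\ $a$ in a neighborhood of $b$}.
\]
\end{corollary}

\begin{proof}
Near $b$, the difference $\Lambda\theta_0(a)-2/S$ is bounded below by a positive constant. Apply \eqref{eqt:key} at $t=0$ wherever $J(a,S)>0$.
\end{proof}

\section{Improved regularity and the obstruction}\label{sec:regularity}

We now consider a region in which the solution is monotone. For the proof of Theorem \ref{thm:open}, we allow an interval of labels to have collapsed to a point.

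\begin{assumption}\label{ass:monotone}
There are a bounded open interval $I$, a compact interval $D\subset I$, possibly a single point, and a time $t_1\in[0,T)$ such that
\begin{itemize}
\item for each $t\in[t_1,T]$, the set $D$ is a fiber, and so is every single point of $\bar I\setminus D$;
\item $\om_0>0$ on $I\setminus D$, and $\int_{I\setminus D}\om_0^{-\sigma}\dd a<\infty$ for some $\sigma>0$.
\end{itemize}
\end{assumption}

We will need the following local estimates, which are proved in Appendix \ref{app:local}.

\begin{lemma}\label{lem:local}
Let $f$ and $g=Hf$ be real functions in $L^1(\R)$, and let $U$ be an open interval.
\begin{enumerate}
\item If $f\ge0$ and $g\ge-A$ on $U$, then $f\in L^p_{loc}(U)$ for every $1<p<2$.
\item If $g\in L^p_{loc}(U)$ for some $1<p<\infty$, then $f\in L^p_{loc}(U)$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:regularity}
Under Assumption \ref{ass:monotone}, $J(\cdot,T)>0$ a.e.\ on $I\setminus D$. Moreover, for every $1<p<\infty$, every $t\in[t_1,T)$ and every compact interval $K$ with $D\subset K\subset I$,
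\begin{equation}\label{eqt:Np}
N_p(K,t):=\int_{X(K,t)}\om(x,t)^p\dd x=\int_{K\setminus D}\om_0(a)^pJ(a,t)^{1-p}\dd a<\infty .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: Show that $N_p$ is finite for $p<2$.}
Let $Z=\{a\in I\setminus D:J(a,T)=0\}$. Its image under $X(\cdot,T)$ is a null set whose preimage is exactly $Z$. Since $\om(\cdot,T)$ is a function, the push-forward formula gives $\int_Z\om_0=0$. So $Z$ is null.

For $t\ge t_1$, Lemma \ref{lem:flow} and \eqref{eqt:area} now show that $\om\ge0$ on the open interval $X(I,t)$, and that the two integrals in \eqref{eqt:Np} agree. Lemma \ref{lem:local}(1) shows that they are finite for $p<2$.

\smallskip
\noindent\textbf{Step 2: Estimate $\mu$ in space-time.}
Fix $t$ and $K$. Choose times $t<S'<S<T$ and a compact interval $K'\subset I$ that contains $K$ in its interior. For $a\in K'\setminus D$, set $\beta=\om_0J(a,S)^{-1/2}$. By $m\ge-A$ and \eqref{eqt:key},
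\[
|m|\le C(1+\beta J^{-1/2}),\qquad |m|J=|J_t|\le-J_t+2AJ
\]
a.e.\ on $(K'\setminus D)\times(t,S')$. Therefore
\begin{equation}\label{eqt:spacetime}
\int_t^{S'}\!\!\int_{X(K',s)}|\mu|^p\dd x\dd s\le C\int_{K'\setminus D}\int_t^{S'}\big(1+\beta^{p-1}J^{(1-p)/2}\big)(-J_t+2AJ)\dd s\dd a .
\end{equation}
The time integral can be evaluated using $J(a,S)/L\le J\le L$. It is at most
\begin{equation}\label{eqt:cases}
C\big(1+\om_0^{3/2}J(a,S)^{-3/4}\big)\ \text{ if }p=\tfrac52,\qquad C\big(1+\om_0^{p-1}J(a,S)^{2-p}\big)\ \text{ if }p>3 .
\end{equation}

Suppose that \eqref{eqt:spacetime} is finite. Then $\mu(\cdot,s)\in L^p(X(K',s))$ for some $s\in(t,S')$. The set $X(K,s)$ lies in the interior of $X(K',s)$, so Lemma \ref{lem:local}(2) gives $N_p(K,s)<\infty$. By \eqref{eqt:J}, we conclude that $N_p(K,t)\le L^{p-1}N_p(K,s)<\infty$.

\smallskip
\noindent\textbf{Step 3: Bootstrap.}
Choose $q\in(7/4,2)$ so close to $2$ that $\sigma_q:=3(2-q)/(4q-7)\le\sigma$. Put $\kappa=3/(4q-4)\in(0,1)$. H\"older's inequality gives
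\[
\int_{K'\setminus D}\om_0^{3/2}J(a,S)^{-3/4}\dd a\le N_q(K',S)^\kappa\left(\int_{K'\setminus D}\om_0^{-\sigma_q}\dd a\right)^{1-\kappa}<\infty .
\]
By Step 2, $N_{5/2}$ is finite for all $K$ and $t$. For $p>3$, \eqref{eqt:cases} shows that \eqref{eqt:spacetime} is at most $C(1+N_{p-1}(K',S))$. Induction over $p=7/2,9/2,\dots$ completes the proof.
\end{proof}

In particular, $\theta(\cdot,t)$ is locally $C^\alpha$ on $X(I,t)$ for every $\alpha<1$. For data that are not too flat, this improves the conditional $C^{1/2}$ estimate of \cite{SV16}. It is also more regularity than the solution can have near a critical point.

\begin{theorem}\label{thm:obstruction}
Suppose that Assumption \ref{ass:monotone} holds, and that the left endpoint $b$ of $D$ satisfies $\theta_0'(b)=0$ and $\Lambda\theta_0(b)>0$. Then
\[
T\le\max\{t_1,\ 2/\Lambda\theta_0(b)\}.
\]
\end{theorem}

\begin{proof}
Otherwise, choose $S$ with $\max\{t_1,2/\Lambda\theta_0(b)\}<S<T$. For small $\eta>0$, Corollary \ref{cor:compression} gives $J(a,S)\le C\om_0(a)^2$ a.e.\ on $(b-\eta,b)$. On this interval we also have $0<\om_0(a)\le C(b-a)$. With $K=[b-\eta,b]\cup D$, it follows that
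\[
N_3(K,S)\ge\int_{b-\eta}^b\frac{\om_0^3}{J(a,S)^2}\dd a\ge c\int_{b-\eta}^b\frac{\mathrm da}{\om_0(a)}=\infty .
\]
This contradicts Proposition \ref{prop:regularity}.
\end{proof}

\section{Vanishing viscosity solutions with even degenerate data}\label{sec:even}

To apply Theorem \ref{thm:obstruction} to the data of Assumption \ref{ass:even}, we need two facts. The vanishing viscosity limit must solve the equation, and the degenerate point must not reach the origin too early. Both follow from an entropy estimate that does not involve $A$.

The solution $\theta^\eps$ is even and non-negative. The maximum principle on the half-line gives $\om^\eps\ge0$ for $x>0$, so that
\begin{equation}\label{eqt:u_even}
u^\eps(x,t)=-\frac1\pi\int_0^\infty\ln\left|\frac{x+y}{x-y}\right|\om^\eps(y,t)\dd y\le0,\qquad x>0 .
\end{equation}
Hence $\theta^\eps_t-\eps\theta^\eps_{xx}=u^\eps\om^\eps\le0$ on $\R$, and
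\begin{equation}\label{eqt:heat}
0\le\theta^\eps(\cdot,t)\le\ee^{\eps t\partial_{xx}}\theta_0 .
\end{equation}

\begin{lemma}\label{lem:entropy}
Under Assumption \ref{ass:even}, for $0<\eps\le1$, $0\le t\le1$ and $0<\delta<1$,
\[
\int_0^\infty x\,\om^\eps\ln_+\om^\eps\dd x\le\mathcal E_0+C,\qquad \sup_{\delta\le x\le1/\delta}|u^\eps(x,t)|\le C_\delta(1+\mathcal E_0).
\]
Here $C$ is an absolute constant and $C_\delta$ depends only on $\delta$.
\end{lemma}

\begin{proof}
We drop the superscript $\eps$. For a smooth convex function $B$ with $B(0)=0$,
\[
B(\om)_t+(uB(\om))_x\le\mu\,\big(\om B'(\om)-B(\om)\big)+\eps B(\om)_{xx}.
\]
Multiply by $x$ and integrate over $(0,\infty)$. The viscous term integrates to zero because $\om(0,t)=0$. We take $B(\om)=(\om+\kappa)\ln(\om+\kappa)-\kappa\ln\kappa$ and let $\kappa\to0$, which is justified by the decay of $\om$. In time-integrated form, this gives
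\[
\frac{\mathrm d}{\mathrm dt}\int_0^\infty x\,\om\ln\om\dd x\le\int_0^\infty u\,\om\ln\om\dd x+\int_0^\infty x\,\om\,\mu\dd x .
\]
The last integral vanishes. Indeed, its integrand is even, and symmetrizing the kernel gives $\int_\R x\,\om H\om=-\frac1{2\pi}(\int_\R\om)^2=0$. Since $u\le0$ and $\om\ln_-\om\le\sqrt\om$, the first integral on the right is at most $\|u\|_{L^2}(\int_0^\infty\om)^{1/2}\le2$.

To control the negative part of the entropy, we use $\om\ln_-\om\le x\om+\ee^{-x}$ and \eqref{eqt:heat}:
\[
\int_0^\infty x\,\om\ln_-\om\dd x\le2\int_0^\infty x\,\theta\dd x+1\le C .
\]
This proves the first estimate.

For the second, let $k$ be the logarithmic kernel in \eqref{eqt:u_even}. Where $|y-x|\ge\delta/2$, we have $k\le\ln(1+4/\delta^2)$. Elsewhere $y\ge\delta/2$, and we use $k\om\le2\om\ln_+\om+2\ee^{k/2}$. The function $\ee^{k/2}$ is integrable in $y$ over that region, with a bound depending only on $\delta$.
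\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
\textbf{Step 1: Pass to the limit.}
The functions $\theta^\eps$ are bounded in $L^\infty\cap BV$ and have uniformly small tails by \eqref{eqt:heat}. By Lemma \ref{lem:entropy}, $\theta^\eps_t$ is bounded in $L^\infty_tW^{-1,1}_x$ on compact subsets of $\R\setminus\{0\}$. Thus $\{\theta^\eps\}$ is precompact in $C([0,1];L^1)$.

Let $\theta^{\eps_n}\to\theta$. Then $\theta$ is even, $0\le\theta\le\theta_0$, and $u^{\eps_n}\to u$ in $C([0,1];L^2)$. On compact subsets of $(\R\setminus\{0\})\times[0,1]$, the functions $\om^{\eps_n}$ are equi-integrable and the functions $u^{\eps_n}$ are bounded. So $u^{\eps_n}\om^{\eps_n}\rightharpoonup u\om$ weakly in $L^1$ there, and
\begin{equation}\label{eqt:integral_form}
\theta(x,t)=\theta_0(x)+\int_0^tu\,\om\dd s\qquad\text{for every $t$ and a.e.\ }x .
\end{equation}
Moreover, $-V\le u\le0$ a.e.\ on $[1/2,2]\times[0,1]$, where $V=C_{1/2}(1+\mathcal E_0)$.

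\smallskip
\noindent\textbf{Step 2: Apply the obstruction.}
Suppose that $\Lambda\theta\ge-A$ on $[0,T]$. By Lemma \ref{lem:basic}, $u\om$ is integrable on $\R\times(0,T)$. Then \eqref{eqt:integral_form} shows that $\theta$ is an $A$-solution.

After decreasing $T$, we may assume that $2<T\Lambda\theta_0(1)\le3$. If $K_0>6C_{1/2}$, then \eqref{eqt:steep} gives $VT<1/2$, and therefore $X(1,T)>1/2$. On the other hand, $X(0,t)=0$ because $u$ is odd.

Choose an open interval $I\ni1$ with $\bar I\subset(0,2)$ and $X(\cdot,T)>0$ on $\bar I$. A fiber $[p,q]$ that meets $\bar I$ does not contain $0$, so $0<p<2$. By \eqref{eqt:fiber} and the strict monotonicity of $\theta_0$ on $[0,2]$, we get $p=q$. Since the zero of $\om_0$ has finite order, Assumption \ref{ass:monotone} holds with $D=\{1\}$ and $t_1=0$. Theorem \ref{thm:obstruction} now gives $T\le2/\Lambda\theta_0(1)$, a contradiction.
\end{proof}

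\section{An open set of counterexamples}\label{sec:open}

Under Assumption \ref{ass:open}, we will show that the peak at $a_2$ is eroded down to the level of the valley at $a_1$. At that moment the solution becomes locally monotone, and Theorem \ref{thm:obstruction} applies. The first step is to show that valleys cannot absorb their neighbors.

\begin{lemma}\label{lem:valley}
Let $\theta$ be an $A$-solution on $[0,T]$.
\begin{enumerate}
\item If $\theta(y,t)\ge\theta(x,t)$ for $|y-x|\le d$, where $0<d\le\infty$, then
\[
|u(y,t)-u(x,t)|\le C\big(A+\|\theta\|_{L^\infty}/d\big)\,|y-x|\qquad\text{for all }y\in\R .
\]
\item Let $\theta_0$ be decreasing on $[b_-,b]$ and increasing on $[b,b_+]$. If
\begin{equation}\label{eqt:separation}
X(b_-,S)<X(b,S)<X(b_+,S),
\end{equation}
then there is $c>0$ such that $|X(a,S)-X(b,S)|\ge c|a-b|$ for all $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the identity
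\begin{equation}\label{eqt:poisson}
\theta(x)-P_s\theta(x)=\int_0^sP_\sigma\mu(x)\dd\sigma .
\end{equation}
By the hypothesis, the left-hand side is at most $4s\|\theta\|_{L^\infty}/(\pi d)$. Since $\mu+A\ge0$,
\[
\int_0^sP_\sigma(\mu+A)(x)\dd\sigma=\frac1{2\pi}\int_\R\ln\Big(1+\frac{s^2}{y^2}\Big)(\mu+A)(x+y)\dd y\ge\frac{\ln2}{2\pi}\int_{-s}^s(\mu+A)(x+y)\dd y .
\]
Hence $M\mu(x)\le C(A+\|\theta\|_{L^\infty}/d)$, and the claim follows from $u_x=-\mu$.

(2) By \eqref{eqt:contraction}, there is $d>0$ such that $|X(b_\pm,t)-X(b,t)|\ge d$ for all $t\le S$. By \eqref{eqt:fiber}, the point $X(b,t)$ minimizes $\theta(\cdot,t)$ on $[X(b_-,t),X(b_+,t)]$. The conclusion follows from (1) and Gr\"onwall's inequality.
\end{proof}

The times $S$ at which \eqref{eqt:separation} holds form a relatively open interval of $[0,T]$ containing $0$. By part (2), the fiber of $b$ is $\{b\}$ throughout that interval.

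\begin{proof}[Proof of Theorem \ref{thm:open}]
In Steps 1--3 we suppose that $\theta$ is an $A$-solution on $[0,T]$.

\smallskip
\noindent\textbf{Step 1: Show that $a_3$ never merges with another label.}
Take $b=a_3$ and $b_\pm$ close to $b$. As long as \eqref{eqt:separation} holds, \eqref{eqt:fiber} shows that $X(a_3,t)$ is a global minimum point of $\theta(\cdot,t)$. Lemma \ref{lem:valley}(1) with $d=\infty$ then gives $|X(a,t)-X(a_3,t)|\ge\ee^{-CAt}|a-a_3|$. So \eqref{eqt:separation} cannot fail at a first time, and it holds on all of $[0,T]$.

\smallskip
\noindent\textbf{Step 2: Show that the peak is absorbed by time $2/\Lambda\theta_0(a_1)$.}
Take $(b_-,b,b_+)=(a_0,a_1,a_2)$. Suppose that \eqref{eqt:separation} holds at some $S>2/\Lambda\theta_0(a_1)$. Corollary \ref{cor:compression} gives $|X(a,S)-X(a_1,S)|\le C|a-a_1|^3$ near $a_1$, which contradicts Lemma \ref{lem:valley}(2). Thus \eqref{eqt:separation} holds exactly on an interval $[0,t_1)$ with $t_1\le2/\Lambda\theta_0(a_1)<T$.

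Let $[p,q]$ be the fiber of $a_1$ at time $t_1$. Then $p<q$, and $q<a_3$ by Step 1. For $t<t_1$ and $s>0$, \eqref{eqt:poisson} implies
\[
\theta_0(a_1)=\theta(X(a_1,t),t)\ge P_s\theta(X(a_1,t),t)-As .
\]
Letting $t\to t_1$ and then $s\to0$, we obtain $\theta_0(p)=\theta(X(a_1,t_1),t_1)\le\theta_0(a_1)$. Since $\theta_0>\theta_0(a_1)$ on $(-\infty,a_1)$, it follows that $p=a_1$. By \eqref{eqt:fiber}, $q$ is then the unique point $a_*\in(a_2,a_3)$ with $\theta_0(a_*)=\theta_0(a_1)$.

\smallskip
\noindent\textbf{Step 3: Apply the obstruction.}
Let $D=[a_1,a_*]$ and $t\in[t_1,T]$. The fiber $[p,q]$ containing $D$ satisfies $q<a_3$, and so $\theta_0(p)\ge\theta_0(a_1)\ge\theta_0(q)$. By \eqref{eqt:fiber} both inequalities are equalities, which means that the fiber is $D$.

Let $I=(a_1-\eta,a_*+\eta)$ with $\eta>0$ small. Any other fiber that meets $\bar I$ is contained in $(a_*,a_3)$ or in $(-\infty,a_1)$. In the first case it is a single point, since $\theta_0$ is strictly monotone there. In the second case, the common level of its endpoints is below $\theta_0(a_2)$. Both endpoints then lie in $(a_0,a_1)$, and again they coincide.

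The function $\om_0$ is positive on $\bar I\setminus D$ and at $a_*$, and it has a simple zero at $a_1$. Hence Assumption \ref{ass:monotone} holds with $\sigma=1/2$. Theorem \ref{thm:obstruction} gives $T\le2/\Lambda\theta_0(a_1)$, a contradiction. This proves the first assertion.

\smallskip
\noindent\textbf{Step 4: Treat the viscous solutions.}
Suppose that $\Lambda\theta^{\eps}\ge-A$ on $\R\times[0,T]$ along a sequence $\eps\to0$. Then $u^\eps_x\le A$, so $\frac{\mathrm d}{\mathrm dt}\|\theta^\eps\|_{L^2}^2\le A\|\theta^\eps\|_{L^2}^2$. The one-sided bound also gives $\|u^\eps\|_{L^\infty}^3\le3A\|u^\eps\|_{L^2}^2$. Therefore $|u^\eps|\le V$ for some $V$ independent of $\eps$.

If $\theta_0$ is supported in $[-R,R]$, comparison with exponentials yields
\[
|\theta^\eps(x,t)|\le\|\theta_0\|_{L^\infty}\exp\big(-k(|x|-R-Vt)+\eps k^2t\big)\qquad\text{for all }k>0 .
\]
Moreover, $\theta^\eps$ is bounded in $L^\infty_tBV_x$ and $\theta^\eps_t$ is bounded in $L^\infty_tW^{-1,1}_x$. A subsequence thus converges in $C([0,T];L^1)$ to a function $\theta$ supported in $|x|\le R+VT$. This limit satisfies (i) and (ii).

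For each $t$, the monotone functions $Ax-u^\eps$ converge in $L^2_{loc}$ to $Ax-u$, which is continuous by Lemma \ref{lem:basic}. The convergence is therefore locally uniform. Since $\om^\eps(\cdot,t)\rightharpoonup\om(\cdot,t)$ as measures, we have $u^\eps\om^\eps\to u\om$ in distributions. So $\theta$ is an $A$-solution, contrary to the first assertion.
\end{proof}

\appendix

\section{A weighted inequality for the nonlinear term}\label{app:weighted}

\begin{proof}[Proof of Lemma \ref{lem:weighted}]
We may take $x=0$. We have $|u(y)-u(0)|\le2|y|M\mu(0)$ and $\int_{|y|<r}|\om||y|^{\delta-1}\le2\delta^{-1}r^\delta M\om(0)$. Hence
\begin{equation}\label{eqt:near}
\int_{|y|<r}\frac{|u(y)-u(0)|\,|\om(y)|}{|y|^{2-\delta}}\dd y\le\frac{4r^\delta}\delta M\mu(0)M\om(0),
\end{equation}
which implies \eqref{eqt:domination}.

Next we reduce \eqref{eqt:weighted} to a smooth case by replacing $F$ with $F(\cdot+\ii\eta)$ for $\eta>0$. The convolution of two symmetric decreasing kernels is symmetric decreasing. So \eqref{eqt:near} holds for the shifted functions with the same right-hand side. Together with $P_\eta u\to u$ uniformly and $P_\eta\om\to\om$ in $L^1$, this shows that $\mathcal Q_\delta$ converges as $\eta\to0$. So does $\mathcal B_\delta$, by dominated convergence, because uniformly in $\eta$
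\[
|\bar G_s|\le\min\{M\mu(0)+M\om(0),\ 2\|F\|_{L^\infty}/s\}.
\]
We may therefore assume that $F$ is holomorphic near the closed upper half-plane, with $F=O(|z|^{-1})$ and $F'=O(|z|^{-2})$ at infinity.

Set $W=F-F(0)$ and $\phi=W/z$. Then $\phi=O(|z|^{-1})$, $\phi'=O(|z|^{-2})$ and $\phi(\ii s)=-\bar G_s(0)$. On the real line,
\[
-(u-u(0))\,\om=\tfrac12\Im(\overline WW')+\tfrac12\Im(WW').
\]

For the first term, let $\psi=z^{\delta/2}\phi$. For real $y\neq0$,
\[
|y|^{\delta-2}\Im(\overline WW')=|y|^\delta\Im(\bar\phi\phi')=\Im(\bar\psi\psi').
\]
Apply Green's formula on $\{r<|z|<R,\ \Im z>0\}$. The two arcs contribute $O(r^\delta)$ and $O(R^{\delta-2})$, so
\[
\int_\R\Im(\bar\psi\psi')\dd y=2\iint_{\Im z>0}|\psi'|^2\ge0 .
\]

For the second term, we integrate by parts and rotate both half-lines onto the imaginary axis:
\begin{align*}
\frac1{2\pi}\int_\R|y|^{\delta-2}\Im(WW')\dd y
&=\frac{2-\delta}{4\pi}\Im\int_\R\sgn(y)|y|^{\delta-1}\phi(y)^2\dd y\\
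&=\frac{2-\delta}{4\pi}\Im\left[\big(\ee^{\ii\pi\delta/2}-\ee^{-\ii\pi\delta/2}\big)\int_0^\infty s^{\delta-1}\phi(\ii s)^2\dd s\right].
\end{align*}
The last expression equals $\mathcal B_\delta(0)$, which proves \eqref{eqt:weighted}.
\end{proof}

\section{Local estimates for the Hilbert transform}\label{app:local}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $0\le\chi\in C_c^\infty(U)$. For $h\in L^1(\R)$, the commutator
\[
H(\chi h)(x)-\chi(x)Hh(x)=\frac1\pi\int_\R\frac{\chi(y)-\chi(x)}{y-x}h(y)\dd y
\]
is bounded by $\|\chi'\|_{L^\infty}\|h\|_{L^1}/\pi$ and is $O(1/|x|)$ at infinity.

(1) We use the classical argument of Kolmogorov and Smirnov. We have $\chi f\ge0$ on $\R$, and by the commutator bound, $H(\chi f)\ge-A'$ on $\R$ for some $A'$. The holomorphic function
\[
\Gamma(z)=A'+1+\frac1\pi\int_\R\frac{\chi(y)f(y)}{y-z}\dd y
\]
therefore satisfies $\Re\Gamma\ge1$ and $\Im\Gamma\ge0$ in the upper half-plane. For $1<p<2$, the harmonic function $\Re\big((\ee^{-\ii\pi/4}\Gamma)^p\big)$ is at least $\cos(p\pi/4)|\Gamma|^p>0$. Since $\Im\Gamma$ has boundary values $\chi f$, the Herglotz representation gives
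\[
\frac{\cos(p\pi/4)}\pi\int_\R\frac{(\chi f)^p}{1+x^2}\dd x\le|\Gamma(\ii)|^p<\infty .
\]

(2) Since $f=-Hg$, the function $\chi f$ differs from $-H(\chi g)$ by a bounded function. The claim follows from the boundedness of $H$ on $L^p(\R)$.
\end{proof}

\end{document}
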